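# Semi-strictification of merge-bicategories by a Cayley argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic proved that every representable merge-bicategory is equivalent to an algebra, with strong structure map, for the monad $\mathcal T=\mathcal M\mathcal I$. The known proof first builds weak units from universal 1-cells and then makes them coherent. We give a short proof that needs neither step. Paths of 1-cells, including the empty ones, act on nonempty paths by concatenation, and this action defines a strict 2-category. Universal 1-cells show that it is equivalent to the original object. The algebra structure is evaluation in that 2-category.

## 1. Introduction

A merge-bicategory has 2-cells whose input and output are *nonempty* paths of 1-cells. It has neither composition of 1-cells nor identity 1-cells. It is representable if it has enough cells with certain universal properties. Hadzihasanovic [H] defines a monad $\mathcal T=\mathcal M\mathcal I$, where $\mathcal I$ adds weak identities and $\mathcal M$ adds strictly associative composites, and proves the following.

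**Theorem A** ([H, Theorem 6.22]). *Let $X$ be a representable merge-bicategory. Then there exist an equivalence $f:X\to Y$ of representable merge-bicategories and a $\mathcal T$-algebra $\beta:\mathcal TY\to Y$ such that $\beta$ is a strong morphism.*

### Previous work

The proof in [H] is the only one I know of this statement. Most of its work concerns units. It uses:

- a two-out-of-three theorem for universal 1-cells, and the resulting construction of weak units (3.6–3.10);
- a comparison of universality with weak invertibility (3.17, 3.20);
- a correction of the unitors that makes them coherent (4.1), adapting Kock [Ko];
- a comparison of tensor units with par units (5.12), and units for transformations (5.25).

The theorem is then assembled from 6.3, 6.6, 6.11, 6.15 and 6.21.

Bicategories have a short strictification proof by the Cayley–Yoneda embedding [JS, GPS, L]. To apply it to $X$, one must first extract a bicategory from $X$, and [H] does this with the same theory of units. The approaches through representable multicategories [He] and implicit 2-categories [FS] take 2-cells with empty boundary as given. Chanavat and Hadzihasanovic [CH] prove a semi-strictification theorem in all dimensions, for a different model and by homotopical methods.

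### What is new

We apply the Cayley construction *before* there are any units. Every strict 2-category $C$ gives a merge-bicategory $NC$ (§5), and we prove the following result, which contains Theorem A.

**Theorem B.**

1. *Let $X$ be a unital merge-bicategory with tensors, in which every 0-cell is an endpoint of a tensor universal 1-cell. Then $X$ is representable, and there is an equivalence $X\to NK$ for a strict 2-category $K$.*
2. *For every strict 2-category $C$, the merge-bicategory $NC$ is representable and has a $\mathcal T$-algebra structure that is a strong morphism.*

The contribution is the proof. It uses none of the results listed above and no coherence theorem. It also needs no unitors in $X$. The main step is Proposition 4. From [H] we take only the definitions, including the construction of $\mathcal T$ needed to state the theorem.

The action by concatenation is the classical idea of [JS, GPS]. Module categories have also been used to study units in semigroup categories [S]. The cancellation in Proposition 4(b) is a device of Saavedra and Kock [Ko]. In the language of [FS], $K$ is a representable implicit 2-category.

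## 2. Definitions

These are the definitions of [H, §§3, 5]. The monad $\mathcal T$ is recalled in §6.

The letters $a,b,c,e$ denote 1-cells, $\Gamma,\Delta,\Theta$ denote nonempty paths, and $U,V,W$ denote possibly empty paths. Paths are concatenated from left to right, and empty factors are omitted.

**Merges.** A *merge-bicategory* $X$ has a directed graph of 0-cells and 1-cells, and a set $X(\Gamma,\Delta)$ of 2-cells for each parallel pair $\Gamma,\Delta$. Suppose that
$$t:\Gamma\to U\Theta V,\qquad s:U'\Theta V'\to\Delta,$$
where at least one of $U,U'$ and at least one of $V,V'$ is empty. Then there is a *merge along $\Theta$*,
$$t*s:U'\Gamma V'\to U\Delta V.$$
The position of $\Theta$ will be clear from context. The axioms say that when three 2-cells in a given arrangement can be merged in two orders, the results agree. We write $t;s$ when $U,V,U',V'$ are all empty. A *morphism* is a map of cells preserving boundaries and merges.

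A *unit* $\mathrm{id}_\Gamma:\Gamma\to\Gamma$ is a 2-cell that leaves any 2-cell unchanged when merged with it along all of $\Gamma$. We call $X$ *unital* if every $\Gamma$ has a unit.

**Universal 2-cells.** A 2-cell $t:\Gamma\to\Delta$ is *output-universal* if all the maps
$$t*(-):X(U\Delta V,\Theta)\to X(U\Gamma V,\Theta)$$
are bijective. Reversing 2-cells defines *input-universal*, and *universal* means both. A *tensor* is an output-universal 2-cell $ab\to c$. A *par* is an input-universal 2-cell $c\to ab$. We say that $X$ *has tensors* (or pars) if every composable pair $a,b$ has one.

**Universal 1-cells.** Let $e:x\to y$. Call $t:eb\to c$ a *left witness* if it is a tensor and all the maps
$$(-)*t:X(\Gamma,bV)\to X(e\Gamma,cV)$$
are bijective. In [H] this is called being universal at $\partial_1^+$ and $\partial_2^-$.

The 1-cell $e$ is *tensor left universal* if every $b$ starting at $y$, and every $c$ starting at $x$, occurs in some left witness $eb\to c$. Right witnesses $be\to c$ and tensor right universality are the mirror images. *Tensor universal* means both left and right. A loop $e$ is a *tensor unit* if there are witnesses $eb\to b$ and $be\to b$ for all $b$ for which these make sense. A tensor unit is evidently tensor universal.

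Reversing 2-cells defines *par universal* 1-cells and *par units*. A 1-cell is *universal* if it is tensor and par universal.

**Representability.** We call $X$ *representable* if it is unital, has tensors and pars, and every 0-cell is the source of a tensor universal 1-cell and of a par universal 1-cell.

There are two other forms of the last condition in [H]: one uses targets, and one asks for tensor and par units. Each form implies the hypothesis of Theorem B(1), and $NC$ will satisfy all three. So we do not need their equivalence.

**Equivalences.** A morphism of unital merge-bicategories is *strong* if it preserves unit 2-cells, tensors, pars, tensor universal 1-cells and par universal 1-cells.

An *oplax transformation* $\omega:h\to k$ between morphisms consists of 1-cells $\omega_x:hx\to kx$ and, for each $a:x\to y$, a 2-cell $\omega_a:h(a)\,\omega_y\to\omega_x\,k(a)$. For $\Gamma=a_1\cdots a_n$, put $\omega_\Gamma=\omega_{a_n}*\cdots*\omega_{a_1}$, merged along the intermediate 1-cell components. The axiom is
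$$h(p)*\omega_\Delta=\omega_\Gamma*k(p)\qquad\text{for all }p:\Gamma\to\Delta.$$
It is a *pseudo-natural equivalence* if all its components are universal.

A strong morphism $f:X\to Y$ is an *equivalence* if there are a strong $g:Y\to X$ and pseudo-natural equivalences $\mathrm{id}_X\to gf$ and $\mathrm{id}_Y\to fg$.

## 3. The action of paths

In this section $X$ is unital. Define the *whiskering* of $p:\Gamma\to\Delta$ by
$$UpV:=\mathrm{id}_{U\Gamma V}*p\ :\ U\Gamma V\to U\Delta V.$$

**Lemma 1.** *Whiskering preserves units and the operation* ";", *and $W(UpV)W'=(WU)p(VW')$. Every merge is given by*
$$t*s=(U'tV');(UsV). \tag{1}$$
*For $p:\Gamma\to\Delta$ and $q:\Gamma'\to\Delta'$ with $\Gamma\Gamma'$ defined, the interchange law $(p\Gamma');(\Delta q)=(\Gamma q);(p\Delta')$ holds.*

*Proof.* If $r$ has output $U\Gamma V$, then
$$r;(UpV)=(r;\mathrm{id})*p=r*p. \tag{2}$$
Hence, for any merge $t*s$,
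$$W(t*s)W'=(\mathrm{id}*t)*s=(WU'\,t\,V'W');(WU\,s\,VW').$$
With $W,W'$ empty, this is (1). With $U,V,U',V'$ empty, it says that whiskering preserves ";".

Next, $U\,\mathrm{id}\,V=\mathrm{id}*\mathrm{id}=\mathrm{id}$ and $W(UpV)W'=(\mathrm{id}*\mathrm{id})*p=(WU)p(VW')$. Finally, by (2), the two sides of the interchange law are $(\mathrm{id}*p)*q$ and $(\mathrm{id}*q)*p$. These agree by the merge axioms. ∎

Let $\mathrm{Out}(x)$ be the category of nonempty paths starting at $x$ and 2-cells between them, composed by ";". Define $\mathrm{In}(x)$ likewise from paths ending at $x$. A path $U:x\to y$ gives functors
$$L_U=U(-):\mathrm{Out}(y)\to\mathrm{Out}(x),\qquad R_U=(-)U:\mathrm{In}(x)\to\mathrm{In}(y),$$
with $L_{UV}=L_UL_V$ and $R_{UV}=R_VR_U$. By interchange, isomorphic paths give isomorphic functors. Say that $U$ *acts invertibly* if $L_U$ and $R_U$ are equivalences of categories.

**Lemma 2.**

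(a) *A 2-cell is output-universal if and only if it is invertible, and likewise for input-universal.*

(b) *A tensor universal or par universal 1-cell acts invertibly.*

(c) *If $e$ acts invertibly, every invertible 2-cell $eb\to c$ or $be\to c$ is a left or right witness, respectively. If moreover $X$ has tensors, then $e$ is universal.*

*Proof.* By (1), $UpV=p*\mathrm{id}$, so whiskering is compatible with reversing 2-cells. By this symmetry and left–right symmetry, it suffices to treat output-universality and tensor left universality. Note that by (a), having tensors is the same as having pars.

(a) By (1), $t*(-)$ is precomposition with $UtV$, which is invertible if $t$ is. Conversely, take $U,V$ empty. A morphism in a category is invertible if precomposition with it is always bijective.

For (b) and (c), let $t:eb\to c$ be invertible. For $r:\Gamma\to bV$ we have $r*t=(er);(tV)$. Therefore $t$ is a left witness exactly when $L_e$ is bijective on all the hom-sets $X(\Gamma,bV)$.

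(b) Every $b$ occurs in a witness, so $L_e$ is fully faithful. Every $c$ occurs in a witness, which gives $cV\cong ebV$. So $L_e$ is essentially surjective.

(c) The first claim holds because $L_e$ is fully faithful. If $X$ has tensors, every nonempty path is isomorphic to a 1-cell. So every $b$ admits an isomorphism $eb\cong c$ for some $c$. By essential surjectivity, every $c$ admits one for some $b$. These isomorphisms are the required witnesses. ∎

The next criterion will show that all three of our morphisms are strong.

**Lemma 3.** *Let $h:Z\to X$ be a morphism of unital merge-bicategories that preserves units, where $X$ has tensors. Suppose each 0-cell $x$ of $Z$ has a loop $u_x$ such that $h(u_x)$ acts invertibly. Then $h$ is strong and preserves all universal 2-cells.*

*Proof.* The morphism $h$ preserves invertible 2-cells. By Lemma 2(a), it preserves tensors, pars and universal 2-cells.

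Let $e:x\to y$ be tensor or par universal. By Lemma 2(b), there are paths with $e\Gamma\cong u_x$ and $\Delta e\cong u_y$. Then $h(e)h(\Gamma)$ and $h(\Delta)h(e)$ act invertibly. So each of $L_{h(e)}$ and $R_{h(e)}$ has a left and a right inverse up to isomorphism, and is an equivalence. By Lemma 2(c), $h(e)$ is universal. ∎

## 4. The Cayley 2-category

Let $X$ satisfy the hypothesis of Theorem B(1).

First, *every 0-cell $x$ has a 1-cell $e_x:x\to x$ that acts invertibly.* Indeed, if $e$ acts invertibly, choose paths with $\Gamma e\cong e\cong e\Delta$. Since $L_\Gamma L_e\cong L_e$ and $R_eR_\Gamma\cong R_e$, the loop $\Gamma$ at the source of $e$ acts invertibly. Symmetrically, so does the loop $\Delta$ at its target. Using tensors, replace them by isomorphic 1-cells. By Lemma 2, it follows that $X$ is representable.

Define $K$ as follows.

- Its 0-cells are those of $X$.
- Its 1-cells are all paths, composed by concatenation. The identity $1_x$ is the empty path.
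- A 2-cell $U\Rightarrow V$ between parallel paths is a natural transformation $\varphi:L_U\Rightarrow L_V$ such that
$$\varphi_{\Gamma W}=\varphi_\Gamma W\qquad\text{for all }\Gamma,W. \tag{3}$$

The 2-cells are composed as natural transformations, so $(W\varphi W')_\Gamma=W\varphi_{W'\Gamma}$. Condition (3) holds for identities. By Lemma 1, it is preserved by vertical composition, inversion and whiskering. Thus $K$ is a strict 2-category, with its axioms inherited from $\mathbf{Cat}$.

A 2-cell $p:\Gamma\to\Delta$ of $X$ gives a 2-cell $Jp:\Gamma\Rightarrow\Delta$ of $K$, with components $(Jp)_\Theta=p\Theta$. Its naturality is the interchange law. By Lemma 1, $J$ preserves units, ";" and whiskering.

**Proposition 4.**

(a) *For parallel nonempty paths $\Gamma,\Delta$, the map $J$ is a bijection from $X(\Gamma,\Delta)$ to the set of 2-cells $\Gamma\Rightarrow\Delta$ of $K$.*

(b) *Every path, empty or not, is isomorphic in $K$ to a single 1-cell of $X$.*

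*Proof.* (a) Let $\Gamma,\Delta$ end at $y$, put $e=e_y$, and let $\varphi:\Gamma\Rightarrow\Delta$. Since $R_e$ is fully faithful, there is a unique $p:\Gamma\to\Delta$ with $pe=\varphi_e$. This is the only possible preimage of $\varphi$. By (3), $\varphi$ and $Jp$ agree at every object $e\Theta$. Since $L_e$ is essentially surjective, naturality gives $\varphi=Jp$.

(b) Tensors give the claim for nonempty paths. It remains to show that $1_y$ is isomorphic to a nonempty path. Put $e=e_y$. Since $L_e$ is essentially surjective, there is an isomorphism $\theta:e\Theta\to e$. Since $L_e$ is fully faithful, the natural isomorphism $J\theta:L_eL_\Theta\Rightarrow L_e$ equals $L_e\lambda$ for a unique natural isomorphism $\lambda:L_\Theta\Rightarrow\mathrm{Id}$. We have
$$e\lambda_{\Gamma W}=\theta\Gamma W=e(\lambda_\Gamma W).$$
Cancelling $e$ gives (3). So $\lambda$ is an isomorphism $\Theta\Rightarrow1_y$ in $K$. ∎

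## 5. The equivalence

### The merge-bicategory $NC$

Let $C$ be a strict 2-category. The 0-cells and 1-cells of $NC$ are those of $C$. We write its paths as lists. A 2-cell $(a_1,\dots,a_n)\to(b_1,\dots,b_m)$ of $NC$ is given by an *underlying* 2-cell $a_1\cdots a_n\Rightarrow b_1\cdots b_m$ of $C$. Merges are defined by formula (1).

An iterated merge expands to a vertical composite of whiskered cells. Two orders of merging differ only by associativity and by exchanging factors that act on disjoint intervals. So the merge axioms follow from the axioms of $C$.

Call a 2-cell of $NC$ *thin* if its underlying 2-cell is an identity. Merges of thin cells are thin. Thin cells with equal input and output are units, and all thin cells are invertible. Whiskering in $NC$ is whiskering of underlying cells.

The thin cells $(a,b)\to(ab)$ are tensors, and their inverses are pars. Thin cells also give natural isomorphisms from $L_{(1_x)}$ and $R_{(1_x)}$ to the identity functors. So the 1-cell $1_x$ acts invertibly. By Lemma 2(c) and its dual, it is a tensor unit and a par unit. Thus **$NC$ is representable**.

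### Proof of Theorem B(1)

Put $Y=NK$. Define $f:X\to Y$ to fix 0-cells, to send a 1-cell to the corresponding path of length one, and to send $p$ to $Jp$. It preserves units, and it preserves merges by (1).

By Proposition 4(b), choose for every path $U$ a 1-cell $g(U)$ of $X$ and an isomorphism $\tau_U:U\Rightarrow g(U)$ in $K$. Choose the identity when $U$ has length one. For a list $A=(U_1,\dots,U_n)$, let $\tau_A$ be the horizontal composite of the $\tau_{U_i}$. Let $g$ fix 0-cells. For a 2-cell $q:A\to B$ of $Y$, Proposition 4(a) defines $g(q)$ by
$$Jg(q)=\tau_A^{-1};\,q\,;\tau_B. \tag{4}$$
Conjugation preserves units and ";". By interchange, it takes whiskering by a list $D$ to whiskering by $g(D)$. So, by (1) and the injectivity of $J$, the map $g:Y\to X$ is a morphism that preserves units. By construction, $gf=\mathrm{id}_X$.

Both morphisms are strong by Lemma 3. For $f$, use the loop $g(1_x)$, whose image is isomorphic to $1_x$. For $g$, use the loop $f(e_x)$, whose image is $e_x$.

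Define $\omega:\mathrm{id}_Y\to fg$ by $\omega_x=1_x$, and let
$$\omega_U:(U,1_y)\to(1_x,fg(U))$$
have underlying 2-cell $\tau_U$. By (1), $\omega_A$ has underlying 2-cell $\tau_A$. The axiom for an oplax transformation therefore reads $q;\tau_B=\tau_A;Jg(q)$, which is (4). All components are universal by Lemma 2, so $\omega$ is a pseudo-natural equivalence.

Finally, the cells $g(\omega_{fx})$ and $g(\omega_{fa})$ form an oplax transformation $gf\to gfgf$, because $g$ preserves merges. They are universal by Lemma 3. Since $gf=\mathrm{id}_X$, this is a pseudo-natural equivalence $\mathrm{id}_X\to gf$. ∎

## 6. The algebra structure

### The monad

We recall [H, Constructions 6.1, 6.7, 6.16]. Let $Z$ be a merge-bicategory.

**Inflate.** The merge-bicategory $\mathcal IZ$ is generated by $Z$ with its merges, a new loop $\epsilon_x$ at each 0-cell, and new 2-cells
$$\epsilon_a:a\to a,\quad l_a:\epsilon_xa\to a,\quad r_a:a\epsilon_y\to a,\quad l_a^*:a\to\epsilon_xa,\quad r_a^*:a\to a\epsilon_y$$
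for each old or new 1-cell $a:x\to y$. The relations are as follows, where $p$ ranges over all 2-cells.

- **(I1)** $\epsilon_a$ is a unit, and $l_a^*;l_a=\epsilon_a=r_a^*;r_a$. For $a=\epsilon_x$, also $l_a=r_a$ and $l_a^*=r_a^*$.
- **(I2)** $p*l_b=l_a*p$ and $l_a^**p=p*l_b^*$, if $a$ and $b$ are the first input and first output of $p$. The same holds for $r$, with "last" in place of "first".
- **(I3)** $r_a*p=l_b*p$ if $a,b$ are consecutive inputs of $p$, and $p*r_a^*=p*l_b^*$ if they are consecutive outputs.

The monad unit $\eta:Z\to\mathcal IZ$ is the inclusion. The morphism $\mathcal Ik$ extends $k$, and the multiplication $\mu:\mathcal{II}Z\to\mathcal IZ$ extends the identity. Both send each new generator to the corresponding generator of the same kind.

*The merge-bicategory $\mathcal IZ$ is unital, and its units are merges of new generators.* We repeat the computation from [H]. Put $\mathrm{id}_{ab}=r_a^**l_b$, merged along the new loop. Then
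$$\mathrm{id}_{ab}*p=r_a^**(l_b*p)=r_a^**(r_a*p)=\epsilon_a*p=p,$$
and dually $p*\mathrm{id}_{ab}=p$. For longer paths, put $\mathrm{id}_{\Gamma bc}=\mathrm{id}_{\Gamma b}*\mathrm{id}_{bc}$, merged along $b$. Merging with this cell amounts to merging with two units in succession, so it is a unit.

**Merge.** The merge-bicategory $\mathcal MZ$ has the 0-cells of $Z$, and a 1-cell $\langle\Gamma\rangle$ for each nonempty path $\Gamma$. Its 2-cells are those of $Z$, with input and output bracketed into nonempty subpaths. Merges are computed in $Z$, and $\mathcal Mk$ applies $k$ inside the brackets. The monad unit $\zeta$ brackets each 1-cell separately. The multiplication $\nu$ erases inner brackets. If $Z$ is unital, so is $\mathcal MZ$: its units are those of $Z$, with the same brackets on both sides.

**The composite.** The distributive law $\sigma:\mathcal{IM}Z\to\mathcal{MI}Z$ extends $\mathcal M\eta$ and sends $\epsilon_x$ to $\langle\epsilon_x\rangle$. If $\sigma(c)=\langle\Gamma\rangle$ with $\Gamma=a_1\cdots a_n$, it sends $\epsilon_c,\ l_c,\ r_c$ to
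$$\mathrm{id}_\Gamma,\qquad l_{a_1}*\mathrm{id}_\Gamma,\qquad r_{a_n}*\mathrm{id}_\Gamma,$$
bracketed as their boundaries require. It sends $l_c^*,r_c^*$ to the inverses of the last two. The monad $\mathcal T=\mathcal{MI}$ has unit $\zeta\circ\eta$ and multiplication $\nu\circ\mathcal{MM}\mu\circ\mathcal M\sigma$.

### Proof of Theorem B(2)

Let $Y=NC$, which is representable by §5. Every morphism $h:Z\to Y$ has two extensions.

- Let $h^I:\mathcal IZ\to Y$ be the unique extension that sends the new loops to identity 1-cells and the new 2-cells to thin cells. It respects (I1), which becomes a statement about identity 2-cells of $C$. It respects (I2) and (I3), since both sides of each equation acquire the same underlying 2-cell as the image of $p$.
- Let $h^M:\mathcal MZ\to Y$ send $\langle a_1\cdots a_n\rangle$ to the composite $h(a_1)\cdots h(a_n)$ in $C$. It sends a bracketing of $p$ to the cell with the same underlying 2-cell as $h(p)$. This preserves merges by (1), since composition in $C$ is strictly associative.

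Write $h^{IM}=(h^I)^M$, and so on. For every morphism $k:Z'\to Z$, we have
$$\begin{aligned}
h^M\zeta&=h, & h^M\circ\mathcal Mk&=(hk)^M, & h^M\nu&=h^{MM},\\
h^I\eta&=h, & h^I\circ\mathcal Ik&=(hk)^I, & h^I\mu&=h^{II}.
\end{aligned}$$
The first row follows from the definition and strict associativity. The second follows from the uniqueness in the definition of $h^I$. That uniqueness also gives
$$h^{IM}\sigma=h^{MI}.$$
Indeed, the left side restricts on $\mathcal MZ$ to $h^{IM}\circ\mathcal M\eta=h^M$, and it sends $\epsilon_x$ to an identity 1-cell. It sends $\epsilon_c,l_c,r_c$ to thin cells, because their images under $\sigma$ are bracketed merges of new generators. By (I1), it then sends $l_c^*,r_c^*$ to thin cells too.

Now let $j=\mathrm{id}_Y$ and define
$$\beta=j^{IM}:\mathcal TY\to Y.$$
The unit law is $\beta\zeta\eta=j^I\eta=j$. The multiplication law is
$$\begin{aligned}
\beta\circ\nu\circ\mathcal{MM}\mu\circ\mathcal M\sigma
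&=j^{IMM}\circ\mathcal{MM}\mu\circ\mathcal M\sigma\\
&=j^{IIMM}\circ\mathcal M\sigma\\
&=(j^{IIM}\sigma)^M\\
&=j^{IMIM}=\beta^{IM}=\beta\circ\mathcal{MI}\beta.
\end{aligned}$$
So $\beta$ is a $\mathcal T$-algebra structure.

Finally, $\mathcal TY$ is unital, and its units are bracketed merges of new generators. So $\beta$ sends them to thin cells with equal input and output, which are units. Also $\beta\langle\epsilon_x\rangle=1_x$ acts invertibly. By Lemma 3, $\beta$ is strong. ∎

Taking $C=K$ proves Theorem A.

## 7. Two remarks

**Coherent units follow from the proof.** Put $i_x=g(1_x)$ and $\theta_x=\tau_{1_x}^{-1}:i_x\Rightarrow1_x$. For $\Gamma:x\to y$, Proposition 4(a) turns $\theta_x\Gamma$ and $\Gamma\theta_y$ into invertible 2-cells $i_x\Gamma\to\Gamma$ and $\Gamma i_y\to\Gamma$ of $X$. They are natural by interchange. Hence $i_x$ acts invertibly, and it is a tensor and par unit by Lemma 2(c) and its dual. The triangle equation is the identity $(\Gamma\theta_y)\Delta=\Gamma(\theta_y\Delta)$ in $K$.

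**Scope.** The route in [H] was chosen with higher dimensions in mind, where full strictification fails, and its theory of units also covers poly-bicategories. The argument here is two-dimensional and uses merges to define whiskering. It makes no claim about those other settings.
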